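\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Roots of Polynomial Congruences]
{An Asymptotic Formula for Exponential Sums over the Roots of Polynomial Congruences and Two Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

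\begin{abstract}
For every nonconstant $f\in\Z[X]$ without repeated zeros and every integer $h\neq0$, we prove that
$$\sum_{n\leq x}\ \sum_{\substack{\nu \bmod n\\ n\mid f(\nu)}}e\Big(\frac{h\nu}{n}\Big)
=C(f,h)\,x+O\left(\frac{x(\log\log x)^{O(1)}}{\log x}\right),$$
where $C(f,h)$ is a sum of Euler products, one for each rational zero of $f$. This answers a question of Dartyge and Martin on reducible polynomials. For irreducible $f$ of degree $d\geq3$, it raises the exponent of $\log x$ in Hooley's bound of 1964 from $(d-\sqrt d)/d!$ to $1-o(1)$. We then find a second main term for the number of fractions $\nu/n$ in an interval, and we extend the upper bound to polynomial phases with multiplicative weights.
\end{abstract}
\keywords{Roots of polynomial congruences, exponential sums, discrepancy}
\subjclass{11L07, 11K38, 11N37}
\maketitle

\section{Introduction}

\begin{defi}
Let $f\in\Z[X]$ have degree $d\geq1$ and no repeated complex zeros. A \textbf{root} of $f$ is a pair $\fn=(n,\nu)$, where $n$ is a positive integer and $\nu$ is a residue class modulo $n$ with $f(\nu)\equiv0 \pmod n$. For a nonzero integer $h$, put
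\begin{equation}\label{S}
S(f,x,h):=\sum_{n\leq x}\ \sum_{\substack{\nu \bmod n\\ n\mid f(\nu)}}e\Big(\frac{h\nu}{n}\Big),
\qquad e(t):=\exp(2\pi it).
\end{equation}
\end{defi}

We reserve the word \emph{zero} for a complex solution of $f(\theta)=0$. Let $\rho(n)$ be the number of roots with modulus $n$, and let $r$ be the number of irreducible factors of $f$ in $\Q[X]$. By the prime ideal theorem and Wirsing's mean value theorem \cite{wirsing}, the number of terms in \eqref{S} is
\begin{equation}\label{R}
R(x):=\sum_{n\leq x}\rho(n)\asymp x(\log x)^{r-1}.
\end{equation}
The sums \eqref{S} govern the distribution of the fractions $\nu/n$ modulo $1$. For irreducible $f$, these fractions are uniformly distributed, by a classical theorem of C.~Hooley \cite[Theorem 1]{hooley64}.

\begin{theorem}\label{hooley}
Let $f$ be irreducible of degree $d\geq2$. Then
$$S(f,x,h)\ll_{f,h}\frac{x(\log\log x)^{(d^2+1)/2}}{(\log x)^{\delta_d}},\qquad \delta_d:=\frac{d-\sqrt d}{d!}.$$
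\end{theorem}

For quadratic polynomials a power of $x$ can be saved \cite{hooley63}, and even prime moduli can be treated \cite{dfi}, \cite{toth}. E.~Kowalski and K.~Soundararajan \cite{ks} showed that Hooley's equidistribution is a general property of sets built from the Chinese remainder theorem.

A new feature appears when $f$ is reducible. G.~Martin and S.~Sitar \cite{ms} proved that $S(f,x,h)\ll x(\log x)^{\sqrt2-1}(\log\log x)^{5/2}$ for reducible quadratics, and they pointed out that the linear factors should contribute a term of order $x$. C.~Dartyge and Martin \cite{dm} asked how $S(f,x,h)$ behaves for reducible $f$, seeking ``not just an upper bound, but an actual asymptotic formula.'' They proved that
\begin{equation}\label{question}
S(f,x,h)=C(f,h)\,x+o(x)
\end{equation}
when $f$ is a product of two, three or four linear factors, and when $f=X(X^2+1)$ and $h=1$. For a product of $r\geq5$ linear factors they obtained the bound $O(x(\log x)^{r-5}(\log\log x)^6)$. Even the general product of a linear and a quadratic factor was left open. By \eqref{R}, a proof of \eqref{question} for all $f$ has to save arbitrarily large powers of $\log x$.

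In Theorem \ref{main} we establish \eqref{question} for all $f$, in the form
\begin{equation}\label{answer}
S(f,x,h)=C(f,h)\,x+O\left(\frac{x(\log\log x)^{5r+2}}{\log x}\right).
\end{equation}
The constant is explicit, and it vanishes if $f$ has no rational zero. Thus \eqref{answer} also replaces the exponent $\delta_d$ in Theorem \ref{hooley} by $1-o(1)$ in every degree. For quadratics, and for products of three or four linear factors, the earlier error terms remain smaller than ours.

One can also count the fractions $\nu/n$ in an interval directly. In Theorem \ref{intervals} we show that this count has a second main term of order $x$, given by a series of sawtooth functions. We also show that the discrepancy has exact order $(\log x)^{1-r}$ whenever $f$ has a rational zero.

Finally, in Theorem \ref{weights} we replace $h\nu$ by a polynomial in $\nu$ and insert a bounded multiplicative weight. In that generality the factor $1/\log x$ is best possible.

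The arguments in \cite{hooley64} and \cite{ks} find cancellation among the roots to a single modulus. This cannot give \eqref{answer}, since $X^3-2$ has exactly one root for $\gg x/\sqrt{\log x}$ moduli $n\leq x$. We instead write $n=mac$, where $a$ is a prime and $m$ is composed of much smaller primes, and we collect the values of $m$ into sets with a common multiple $Q<\sqrt a$. After a residue modulo $Q$ is fixed, as in the $q$-analogue of van der Corput's method \cite{hb}, the sum over $m$ is a trigonometric polynomial in one residue $t$ modulo $a$. We bound its moments by examining denominators in an equation between sums of reciprocals, as in the work of A.~A.~Karatsuba \cite{karatsuba}. The counting argument of P.~X.~Gallagher's larger sieve \cite{gallagher} shows that the residues $t$ that occur are concentrated by at most a power of $\log x$. A moment of order $\log\log x$ absorbs this loss, a device familiar from M.-C.~Chang's lemma \cite{chang}. The main term comes from summing over the modulus belonging to a linear factor, as in \cite{dm}.

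Throughout, $p$ denotes a prime, $x$ is large in terms of $f$, and implied constants depend only on $f$ unless otherwise indicated. The \emph{$z$-smooth part} of $n$ is its largest divisor composed of primes $\leq z$, and the complementary divisor is its \emph{$z$-rough part}.

\section{Proof of the Asymptotic Formula}

For $t\in\Q$, let
$$\lambda_p(t):=\begin{cases}
1-1/p,&\text{if $\ord_p t\geq0$},\\
-1/p,&\text{if $\ord_p t=-1$},\\
0,&\text{if $\ord_p t\leq-2$}.
\end{cases}$$

\begin{theorem}\label{main}
For each rational zero $\xi$ of $f$, let
\begin{equation}\label{sigma}
\sigma_p(\xi,h):=\sum_{j=0}^{\infty}\frac1{p^j}\sum_{\substack{\nu \bmod p^j\\ p^j\mid f(\nu)}}\lambda_p\Big(\frac{h(\nu-\xi)}{p^j}\Big),
\end{equation}
and put
$$C(f,h):=\sum_{\substack{\xi\in\Q\\ f(\xi)=0}}\prod_p\sigma_p(\xi,h).$$
The products converge absolutely, and uniformly for $0<|h|\leq\exp(\sqrt{\log x})$,
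$$S(f,x,h)=C(f,h)\,x+O\left(\frac{x(\log\log x)^{5r+2}}{\log x}\right).$$
\end{theorem}

\begin{proof}
We divide the roots into two kinds. A root that agrees with a rational zero of $f$ modulo a large part of $n$ will contribute to the main term. The other roots will be called generic, and most of the proof is spent in showing that they contribute only to the error term.

The modulus of a root $\fa,\fb,\dots$ is denoted by the corresponding italic letter $a,b,\dots$. If $(m,n)=1$, then $\fm\fn$ is the root modulo $mn$ given by the Chinese remainder theorem. Conversely, a factorization of the modulus into coprime parts induces a unique factorization of the root. Let $f_0$ be the leading coefficient of $f$, and put $\Delta:=|f_0\operatorname{disc}f|$. We use the standard facts
\begin{equation}\label{facts}
\rho(p^j)\ll1,\qquad \rho(p)\leq d\quad(p\nmid\Delta),\qquad
\sum_{p\leq Y}\frac{\rho(p)}p=r\log\log Y+O(1)\quad(Y\geq2).
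\end{equation}
For the first, see \cite[Chapter III]{nagell}; the last follows from the prime ideal theorem. In particular, $\rho(n)\ll_\varepsilon n^\varepsilon$ and $\sum_{n\leq x}\rho(n)/n\ll(\log x)^r$. Our parameters are
$$s:=\lceil\log\log x\rceil,\qquad K:=s^3,\qquad y:=x^{1/s^2},\qquad A_0:=8^{s^5}.$$
Note that $y\geq\exp(\sqrt{\log x})>\Delta$.

With Section \ref{sec4} in mind, we treat generic roots in greater generality than is needed here. Let $g$ be a multiplicative function with $|g|\leq1$. Let $P\in\Z[X]$ have degree at most $d$ and coefficients at most $y$ in absolute value, and put
$$E(\fn):=e\Big(\frac{P(\nu)}{n}\Big).$$
Let $\Xi$ be the set of rational numbers among the values $P(\theta)$, where $\theta$ runs over the zeros of $f$. The denominator of each $\xi\in\Xi$ divides a power of $f_0$. Define
$$\kappa_\xi(\fn):=\prod_{\substack{p^j\,\|\,n,\ p>y\\ P(\nu)\not\equiv\xi\ (\mathrm{mod}\ p)}}p^j .$$
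We call $\fn$ \emph{generic} if $\kappa_\xi(\fn)>x^{1/5}$ for every $\xi\in\Xi$. If $\Xi$ is empty, every root is generic.

We begin with two upper bounds.

\begin{lemma}\label{counts}
\textup{(i)} For any set $\mathcal S$ of primes and any $Y\geq2$, the number of roots whose modulus is at most $Y$ and is composed of primes in $\mathcal S$ is
$$\ll\frac{Y}{\log Y}\exp\Big(\sum_{p\in\mathcal S,\ p\leq Y}\frac{\rho(p)}p\Big).$$

\textup{(ii)} If $8\leq z\leq x$, the number of roots with $n\leq x$ for which the $z$-smooth part of $n$ exceeds $z^{s^2/5}$ is $O(x/(\log x)^2)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 01]{ht}, a nonnegative multiplicative function $F$ that is bounded by $B$ on prime powers satisfies
$$\sum_{n\leq Y}F(n)\ll_B\frac{Y}{\log Y}\exp\Big(\sum_{p\leq Y}\frac{F(p)}p\Big).$$
This gives (i). For (ii), let $n_z$ be the $z$-smooth part of $n$, and put $\delta:=1/\log z<1/2$. Since $p^\delta<3$ for $p\leq z$, the number in question is at most
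$$x\exp(-s^2/5)\sum_{n\leq x}\frac{\rho(n)n_z^{\delta}}{n}
\leq x\exp(-s^2/5)\prod_{p\leq x}\Big(1+\frac{O(1)}p\Big)\ll\frac{x}{(\log x)^2}.$$
\end{proof}

Cut the increasing sequence of all primes into consecutive blocks $B_0,B_1,B_2,\dots$ of $K$ primes each, and let $p_i$ be the least prime in $B_i$. Since $K$ is large, all prime factors of $\Delta$ lie in $B_0$, and for $i\geq1$,
\begin{equation}\label{blocks}
p_i>iK,\qquad \max B_i\leq p_i^2,\qquad \frac K{p_i}\leq\sum_{p\in B_{i-1}}\frac1p.
\end{equation}
In the next two lemmas, $I$ is a finite set of positive integers and $Q$ is a squarefree integer. We let $\mathcal M$ be the set of divisors of $Q$ of the form $\prod_{i\in I}q_i$ with $q_i\in B_i$. Thus $|\mathcal M|\leq K^{|I|}$. A bar denotes a multiplicative inverse.

\begin{lemma}\label{moment}
Let $a>sQ$ be a prime, and let $|\zeta_m|\leq1$ for $m\in\mathcal M$. Then
$$\sum_{t \bmod a}\ \max_T\Big|\sum_{m\in\mathcal M,\ m\leq T}\zeta_m\,e\Big(\frac{t\overline m}{a}\Big)\Big|^{2s}\leq a\,(3sK)^{s|I|}.$$
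\end{lemma}

\begin{proof}
There are at most $K^{|I|}$ nonempty partial sums, and we replace the maximum by a sum over all of them. By orthogonality, the left side is at most $aK^{|I|}$ times the number of solutions of
$$\overline m_1+\cdots+\overline m_s\equiv\overline m_{s+1}+\cdots+\overline m_{2s}\pmod a,\qquad m_1,\dots,m_{2s}\in\mathcal M.$$
Multiplying by $Q$, we obtain a congruence between two integers in $[1,sQ]$. These must be equal, and so
$$\frac1{m_1}+\cdots+\frac1{m_s}=\frac1{m_{s+1}}+\cdots+\frac1{m_{2s}}.$$
A prime dividing exactly one $m_l$ would occur in the denominator of one side and not of the other. Hence, for each $i\in I$, the $2s$ primes chosen from $B_i$ take at most $s$ distinct values, and they can be chosen in at most $\binom Ks s^{2s}$ ways. Since $K=s^3$ and $s$ is large,
$$K\binom Ks s^{2s}\leq K\,\frac{s^s}{s!}\,(sK)^s\leq(3sK)^s,$$
and the lemma follows.
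\end{proof}

\begin{lemma}\label{key}
Suppose that
$$A_0\leq A\leq x^{1/30},\qquad Q\leq A^{1/2},\qquad x^{1/2}\leq C\leq x,\qquad N\geq Cx^{-1/20}.$$
Let $\fQ$ be a root modulo $Q$, and for $m\in\mathcal M$ let $\fm$ be its reduction modulo $m$. Let $\mathcal C$ be a set of at most $N$ roots $\fc$, each satisfying $c\leq C$, $(c,Q)=1$, and $\kappa_\xi(\fc)>x^{1/6}$ for all $\xi\in\Xi$. Then
\begin{equation}\label{keyeq}
\sum_{\fa}\ \sum_{\substack{\fc\in\mathcal C\\ a\nmid c}}\ \max_T\Big|\sum_{m\in\mathcal M,\ m\leq T}g(m)E(\fm\fa\fc)\Big|
\ll\frac{AN}{\log A}\,(3sK)^{|I|/2},
\end{equation}
where $\fa=(a,\alpha)$ runs over the roots with prime modulus $a\in(A,2A]$.
\end{lemma}

\begin{proof}
Put $U:=AN/\log A$, so that there are $O(U)$ pairs $(\fa,\fc)$. Write $\fQ=(Q,\nu_Q)$. For $\fc=(c,\nu_c)$, let $\eta$ be the least nonnegative residue of $P(\nu_c)$ modulo $c$, and define
$$u(\fc):=(P(\nu_Q)-\eta)\,\overline c \bmod Q,\qquad t(\fa,\fc):=(P(\alpha)-\eta)\,\overline c \bmod a.$$
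Observe that $u(\fc)$ does not depend on $\fa$. If the integer $\nu$ represents the root $\fQ\fa\fc$, then it also represents each $\fm\fa\fc$. Moreover, $P(\nu)=\eta+cv$, where $v\equiv u(\fc)\pmod Q$ and $v\equiv t(\fa,\fc)\pmod a$. Therefore
$$E(\fm\fa\fc)=e\Big(\frac v{ma}\Big)+O\Big(\frac1A\Big)
=e\Big(\frac{u(\fc)\,\overline a}{m}+\frac{t(\fa,\fc)\,\overline m}{a}\Big)+O\Big(\frac1A\Big).$$
Since $|\mathcal M|\leq Q\leq A$, the error terms contribute $O(U)$ to \eqref{keyeq}.

Let $N_u$ be the number of $\fc\in\mathcal C$ with $u(\fc)=u$. Let $\omega(\fa,u,t)$ be the number of these that also satisfy $a\nmid c$ and $t(\fa,\fc)=t$. It remains to bound
$$\Sigma:=\sum_{\fa,u,t}\omega(\fa,u,t)\,\Phi(a,u,t),\qquad
\Phi(a,u,t):=\max_T\Big|\sum_{m\in\mathcal M,\ m\leq T}g(m)\,e\Big(\frac{u\overline a}m+\frac{t\overline m}a\Big)\Big|,$$
where $t$ runs modulo $a$ and $u$ runs over the classes modulo $Q$ with $N_u>0$. By H\"older's inequality,
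\begin{equation}\label{holder}
\Sigma^{2s}\leq\Big(\sum_{\fa,u,t}\omega\Big)^{2s-2}\Big(\sum_{\fa,u,t}N_u\Phi^{2s}\Big)\Big(\sum_{\fa,u,t}\frac{\omega^2}{N_u}\Big).
\end{equation}
The first sum is $O(U)$. By Lemma \ref{moment}, which applies because $sQ<A$, the second is $O(UA(3sK)^{s|I|})$. The third equals
\begin{equation}\label{third}
\sum_u\frac1{N_u}\sum_{\substack{\fc,\fc'\in\mathcal C\\ u(\fc)=u(\fc')=u}}\#\{\fa:\ a\nmid cc',\ t(\fa,\fc)=t(\fa,\fc')\}.
\end{equation}

To estimate \eqref{third}, consider the binary form
$$G(X,Y):=f_0^{\,d}\prod_{f(\theta)=0}\big(X-P(\theta)Y\big).$$
It has integer coefficients, because the product is symmetric in the zeros $\theta$ and has degree at most $d$ in each. The polynomial $G(P(X),1)$ vanishes at every zero of $f$, and so it is divisible by $f$ in $\Z[1/f_0][X]$. Hence $a\mid G(P(\alpha),1)$. If $t(\fa,\fc)=t(\fa,\fc')$, then $\eta c'-\eta'c\equiv P(\alpha)(c'-c)\pmod a$, and consequently $a$ divides
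$$W:=G(\eta c'-\eta'c,\ c'-c).$$
We have $W\ll x^{2d}$. Thus, if $W\neq0$, the pair $(\fc,\fc')$ admits only $O(\log x)$ roots $\fa$.

If $W=0$, then $(\eta-P(\theta))c'=(\eta'-P(\theta))c$ for some zero $\theta$. Either $c'=c$, or $P(\theta)$ is a rational number $\xi\in\Xi$. In the latter case, at each prime $p$ dividing $\kappa_\xi(\fc)$, the number $\eta-\xi$ is a $p$-adic unit and $\eta'-\xi$ is a $p$-adic integer. It follows that $\kappa_\xi(\fc)\mid c'$. For a given $\fc$, there are therefore at most $1+dCx^{-1/6}$ possible moduli $c'$, and hence $O(Cx^{-1/7})$ roots $\fc'$ with $W=0$. For these we use the trivial bound $O(A)$ for the number of $\fa$. Since $QA\leq x^{1/20}$, we find that \eqref{third} is
$$\ll\sum_u\big(N_u\log x+ACx^{-1/7}\big)\ll N\log x+QACx^{-1/7}\ll N\log x.$$

Now $AN\leq U\log x$, and so \eqref{holder} gives
$$\Sigma\ll U(\log x)^{1/s}(3sK)^{|I|/2}.$$
As $(\log x)^{1/s}<3$, the lemma is proved.
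\end{proof}

\begin{lemma}\label{generic}
Uniformly in $g$ and $P$,
$$\sum_{\substack{\fn\ \mathrm{generic}\\ n\leq x}}g(n)E(\fn)\ll\frac{x\,s^{5r+2}}{\log x}.$$
\end{lemma}

\begin{proof}
Let $A_1$ be the largest power of $2$ not exceeding $x^{1/30}$. By Lemma \ref{counts}(i) and \eqref{facts}, only $O(xs^{5r}/\log x)$ roots with $n\leq x$ have a modulus free of primes in $(A_0,A_1]$, and we discard them. For any other root, let $a$ be the largest prime factor of $n$ in $(A_0,A_1]$. Let $A$ be the power of $2$ with $A<a\leq2A$, and put
$$z:=A^{1/s^5},\qquad\text{so that}\qquad 8\leq z\leq y.$$
We discard the roots with $a^2\mid n$, of which there are $O(x(\log x)^r/A_0)$. We also discard those for which the $z$-smooth part of $n$ exceeds $z^{s^2/5}=A^{1/(5K)}$. By Lemma \ref{counts}(ii), summed over the $O(\log x)$ values of $A$, there are $O(x/\log x)$ of these.

Write the $z$-smooth part of each remaining modulus as $n_0n_1n_2\cdots$, where $n_i$ is composed of primes in $B_i$. Let $I$ be the set of $i\geq1$ for which $n_i$ is a prime, and put
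$$m:=\prod_{i\in I}n_i,\qquad b:=\prod_{i\notin I}n_i,\qquad c:=\frac n{ma}.$$
Then $\fn=\fm\fa\fc$, and $b$ is the $z$-smooth part of $c$. For each prime $p\notin B_0$, fix a numbering of the roots modulo $p$ by $1,\dots,\rho(p)$. For $i\in I$, let $l_i\in\{1,\dots,d\}$ be the number of the root $\nu \bmod n_i$. We call
$$\big(A,\ \fb,\ I,\ (l_i)_{i\in I}\big)$$
the \emph{type} of $\fn$.

Fix a type that occurs. Let $Q$ be the product of all primes $p\leq z$ such that $p\in B_i$ and $\rho(p)\geq l_i$ for some $i\in I$. Let $\fQ$ be the root modulo $Q$ that reduces to root number $l_i$ at each such prime. If $m$ belongs to any one root of this type, then \eqref{blocks} gives $Q\leq m^{2K}\leq A^{1/2}$. Put
$$C:=\frac{x}{A\prod_{i\in I}p_i},\qquad\text{so that}\qquad \frac Cb\geq\frac{x}{Abm}\geq x^{1/2}.$$
Let $\mathcal C$ be the set of all $\fc$ arising from roots of this type. They satisfy $c\leq C$, $(c,Q)=1$, and $\kappa_\xi(\fc)>x^{1/5}/a\geq x^{1/6}$. Each is the product of $\fb$ and a root whose modulus is composed of primes in $(z,2A]\cup(A_1,x]$. By Lemma \ref{counts}(i) and \eqref{facts}, we have $|\mathcal C|\leq N$ for some
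$$N\asymp\frac{Cs^{5r}}{b\log x},$$
and $N\geq Cx^{-1/20}$ because $b\leq x^{1/30}$.

Genericity does not involve $m$, because $z\leq y$. Hence, for each pair $(\fa,\fc)$ that occurs, the values of $m$ that occur with it are exactly the elements of $\mathcal M$ not exceeding $\min\{x/(ac),\,A^{1/(5K)}/b\}$. Also $g(n)=g(m)g(ac)$. By Lemma \ref{key}, the roots of our type contribute
\begin{equation}\label{type}
\ll\frac{x\,s^{5r}}{\log x}\cdot\frac1{\log A}\cdot\frac1b\cdot\prod_{i\in I}\frac{\sqrt{3sK}}{p_i}.
\end{equation}

We now sum \eqref{type} over all types. First, $\sum_A1/\log A\ll s$. Second, since $\sqrt{sK}=K/s$, it follows from \eqref{blocks} that the sum over $I$ and $(l_i)$ is at most
$$\prod_{i\geq1,\ p_i\leq x}\Big(1+\frac{d\sqrt3}{s}\cdot\frac K{p_i}\Big)\leq\exp\Big(\frac{d\sqrt3}s\sum_{p\leq x}\frac1p\Big)\ll1.$$
Third, for $i\geq1$, the part of $b$ composed of primes in $B_i$ is either $1$ or composite. The sum of $\rho(n)/n$ over composite $n$ made from primes in $B_i$ is $O(i^{-2})$, because $\sum_{p\in B_i}1/p<1/i$. Hence
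$$\sum_{\fb}\frac1b\leq\prod_{p\in B_0}\Big(\sum_{j\geq0}\frac{\rho(p^j)}{p^j}\Big)\prod_{i\geq1}\Big(1+\frac{O(1)}{i^2}\Big)\ll(\log K)^r\ll s.$$
These three estimates prove the lemma.
\end{proof}

From now on, $g=1$ and $P=hX$ with $0<|h|\leq y$. For $p>y$, the congruences $h\nu\equiv h\xi$ and $\nu\equiv\xi \pmod p$ are equivalent. The set of generic roots is therefore the same for all these $h$. We describe it by taking $h=1$, so that $\Xi$ is the set of rational zeros of $f$.

For $\xi\in\Xi$, let $\mathcal K_\xi$ be the set of roots $\fk=(k,\nu_0)$ such that $\nu_0\not\equiv\xi\pmod p$ for every $p\mid k$ with $p\nmid\Delta$. For such a root, let $q$ be the reduced denominator of
$$\beta:=\frac{\nu_0-\xi}{k}.$$
Since $\Delta\xi\in\Z$, we have $q\mid k\Delta$. Put
$$w(\xi,\fk):=\frac{\varphi(k\Delta)}{k^2\Delta\,\varphi(q)}.$$
The \emph{family} $\mathcal F(\xi,\fk)$ consists of the roots $\fk\cdot(\ell,\xi \bmod \ell)$ with $\ell\leq x/k$ and $(\ell,k\Delta)=1$. Lastly, let $\mathcal K_\xi(x)$ be the set of $\fk\in\mathcal K_\xi$ such that $k\leq x^{2/5}$ and the $y$-rough part of $k$ is at most $x^{1/5}$. It contains every $\fk\in\mathcal K_\xi$ with $k\leq x^{1/5}$.

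\begin{lemma}\label{families}
\textup{(i)} The families $\mathcal F(\xi,\fk)$ with $\xi\in\Xi$ and $\fk\in\mathcal K_\xi(x)$ contain no generic root, and no root lies in more than $d$ of them. Apart from $O(x/\log x)$ exceptions, every nongeneric root with $n\leq x$ lies in exactly one of them.

\textup{(ii)} The member $(n,\nu)$ of $\mathcal F(\xi,\fk)$ with $n=k\ell$ satisfies
\begin{equation}\label{position}
\frac\nu n\equiv\overline\ell\beta+\frac\xi n\pmod 1,
\end{equation}
where $\ell\overline\ell\equiv1\pmod{k\Delta}$. For any function $\psi$ on $\R/\Z$ with $|\psi|\leq1$,
\begin{equation}\label{equi}
\sum_{\substack{\ell\leq x/k\\ (\ell,k\Delta)=1}}\psi(\overline\ell\beta)=x\,w(\xi,\fk)\sum_{\substack{j \bmod q\\ (j,q)=1}}\psi\Big(\frac jq\Big)+O(k).
\end{equation}

\textup{(iii)} With $\tau$ denoting the divisor function, $\sum_{\fk\in\mathcal K_\xi}w(\xi,\fk)\tau(k)k^{1/2}<\infty$.
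\end{lemma}

\begin{proof}
If $p\nmid\Delta$, then by Hensel's lemma the only root modulo $p^j$ that is congruent to $\xi$ modulo $p$ is $\xi$ itself. Thus, for a given $\xi$, every root $\fn$ is uniquely of the form $\fk\cdot(\ell,\xi \bmod\ell)$ with $\fk\in\mathcal K_\xi$ and $(\ell,k\Delta)=1$. Furthermore, $\kappa_\xi(\fn)$ is the $y$-rough part of $k$. This proves the first sentence of (i). If a nongeneric root lies in none of the families, the $y$-smooth part of its modulus exceeds $x^{1/5}=y^{s^2/5}$, and Lemma \ref{counts}(ii) applies. If a root lies in families belonging to $\xi\neq\xi'$, write $n=k\ell=k'\ell'$. Then $(\ell,\ell')=1$, because $\xi\not\equiv\xi'\pmod p$ for $p\nmid\Delta$. Hence $\ell\mid k'$ and $n\leq x^{4/5}$. This completes (i).

The number $(\nu-\xi)/n$ is a multiple of $1/(k\Delta)$, and its product with $\ell$ is congruent to $\beta$ modulo $1$. This gives \eqref{position}. As $\ell$ runs over the reduced classes modulo $k\Delta$, the number $\overline\ell\beta$ runs $\varphi(k\Delta)/\varphi(q)$ times over the reduced fractions with denominator $q$, taken modulo $1$. Cutting the range of $\ell$ into complete periods and one incomplete period, we obtain \eqref{equi}.

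Let $k^*$ be the largest divisor of $k$ coprime to $\Delta$. Then $k^*\mid q$. Since $\varphi(k\Delta)/(k\Delta)\leq\varphi(q)/q$, we have $w(\xi,\fk)\leq1/(kq)\leq1/(kk^*)$. The series in (iii) is therefore at most $\sum_k\rho(k)\tau(k)/(k^{1/2}k^*)$. Each Euler factor of this series converges, and those with $p\nmid\Delta$ are $1+O(p^{-3/2})$.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Omitting the term $\xi/n$ in \eqref{position} changes $S(f,x,h)$ by $O(|h|(\log x)^r)$. Take $\psi(t)=e(ht)$ in \eqref{equi}. The sum over $j$ is then the Ramanujan sum $c_q(h)$, which is at most $|h|$ in absolute value. The terms $O(k)$ add up to $O(x^{9/10})$. By Lemma \ref{families}(iii), extending the sum from $\mathcal K_\xi(x)$ to $\mathcal K_\xi$ costs $O(|h|x^{9/10})$. Together with Lemmas \ref{generic} and \ref{families}(i), this gives the asserted formula with the constant
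\begin{equation}\label{series}
\sum_{\xi\in\Xi}\ \sum_{\fk\in\mathcal K_\xi}w(\xi,\fk)\,c_q(h).
\end{equation}

It remains to identify \eqref{series} with $C(f,h)$. If $q'$ is the reduced denominator of $h\beta$, then $c_q(h)/\varphi(q)=\mu(q')/\varphi(q')$. Hence
$$w(\xi,\fk)\,c_q(h)=\frac1k\prod_{p\mid k\Delta}\lambda_p(h\beta).$$
If $p^j\,\|\,k$, where $j\geq0$, then $\lambda_p(h\beta)=\lambda_p(h(\nu_0-\xi)/p^j)$, which depends only on $j$ and on $\nu_0$ modulo $p^j$. So the absolutely convergent inner sum in \eqref{series} is an Euler product. For $p\mid\Delta$, its factor is \eqref{sigma}. For $p\nmid\Delta$, its factor is obtained from \eqref{sigma} by removing the terms with $\nu\equiv\xi\pmod{p^j}$ and adding $1$. The removed terms add up to $(1-1/p)\sum_{j\geq0}p^{-j}=1$, and so the factor is again $\sigma_p(\xi,h)$.
\end{proof}

The local factors are especially simple when $h=1$ and $p$ does not divide the denominator of $\xi$. For $j\geq2$, only the classes $\nu=\xi+p^{j-1}t$ contribute to \eqref{sigma}, and for these $f(\nu)\equiv p^{j-1}tf'(\xi)\pmod{p^j}$. It follows that
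$$\sigma_p(\xi,1)=\begin{cases}
1-(\rho(p)-1)/p^2,&\text{if $f'(\xi)\not\equiv0\pmod p$},\\
1-\rho(p)/p^2,&\text{if $f'(\xi)\equiv0\pmod p$}.
\end{cases}$$
If $p$ divides the denominator of $\xi$, then $\sigma_p(\xi,1)=\lambda_p(\xi)$.

\begin{example}
For $X(X^2+1)$ and $X(X+1)(2X+1)$, the constants $C(f,1)$ are, respectively,
$$\frac34\prod_{p\equiv1\ (\mathrm{mod}\ 4)}\Big(1-\frac2{p^2}\Big)\qquad\text{and}\qquad
\Big(\frac34+\frac34-\frac12\Big)\prod_{p\geq3}\Big(1-\frac2{p^2}\Big).$$
These are the values found in \cite[Theorems 2 and 3]{dm}.
\end{example}

\begin{example}
The following three cases are not covered by \cite{dm}.

\textup{(a)} If $f=X(X^2-2)$, then
$$C(f,1)=\frac34\prod_{p\equiv\pm1\ (\mathrm{mod}\ 8)}\Big(1-\frac2{p^2}\Big).$$

\textup{(b)} If $f=X^\ell-1$, where $\ell$ is an odd prime, then
$$C(f,1)=\Big(1-\frac1{\ell^2}\Big)\prod_{p\equiv1\ (\mathrm{mod}\ \ell)}\Big(1-\frac{\ell-1}{p^2}\Big).$$

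\textup{(c)} If $f=X(X+1)(X+2)(X+3)(X+4)$, then $f'$ takes the values $24,-6,4,-6,24$ at the zeros, and
$$C(f,1)=\frac{31}{18}\prod_{p\geq5}\Big(1-\frac4{p^2}\Big).$$
\end{example}

\section{Extension to Intervals}

\begin{defi}
For an arc $J\subset\R/\Z$ of length $|J|$, let $Z(x,J)$ be the number of roots with $n\leq x$ and $\nu/n\in J$. The \textbf{discrepancy} of the roots is
$$D(x):=\sup_J\Big|\frac{Z(x,J)}{R(x)}-|J|\Big|.$$
\end{defi}

We shall use the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem 1.21]{dt}. For points $\mathbf t_1,\dots,\mathbf t_N\in(\R/\Z)^m$, a box $J$ of volume $|J|$, and $H\geq1$, it gives
\begin{equation}\label{etk}
\#\{j:\mathbf t_j\in J\}-N|J|\ll_m\frac NH+\sum_{\substack{\mathbf h\in\Z^m\\ 0<\|\mathbf h\|_\infty\leq H}}\ \prod_{i=1}^m\frac1{\max(1,|h_i|)}\ \Big|\sum_{j=1}^Ne(\mathbf h\cdot\mathbf t_j)\Big|.
\end{equation}
For irrational $t$, write $((t)):=t-\lfloor t\rfloor-\frac12$.

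\begin{theorem}\label{intervals}
\textup{(i)} If $f$ has no rational zero, then
$$D(x)\ll\frac{(\log\log x)^{5r+3}}{(\log x)^r}.$$

\textup{(ii)} If $f$ has a rational zero, then $D(x)\asymp(\log x)^{1-r}$.

\textup{(iii)} The numbers
$$\gamma_j:=\frac1j\sum_{h\mid j}\mu(j/h)\,C(f,h),\qquad j\geq1,$$
satisfy $\sum_j|\gamma_j|<\infty$. If $0<\alpha_1<\alpha_2<1$ are fixed irrational numbers and $J=(\alpha_1,\alpha_2)$, then
$$Z(x,J)=|J|\,R(x)+x\sum_{j=1}^\infty\gamma_j\big\{((j\alpha_1))-((j\alpha_2))\big\}+o(x).$$
\end{theorem}

\begin{proof}
We view $Z(x,J)-|J|R(x)$ as the sum of $\mathbf 1_J(\nu/n)-|J|$ over the roots with $n\leq x$. Apply \eqref{etk} to the generic roots, with $m=1$ and $H=(\log x)^r$. By Lemma \ref{generic} and \eqref{R}, they contribute
$$\ll\frac{x(\log\log x)^{5r+3}}{\log x},$$
uniformly in $J$. If $f$ has no rational zero, every root is generic, and (i) follows.

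By Lemma \ref{families}(i), it remains to consider the families $\mathcal F(\xi,\fk)$ with $\fk\in\mathcal K_\xi(x)$. Such a family has at most $x^{9/10}/k$ members with $n\leq x^{9/10}$. For its other members, \eqref{position} shows that $\nu/n$ is within $O(x^{-9/10})$ of $\overline\ell\beta$. By M\"obius inversion, any arc $J'$ contains $\varphi(q)|J'|+O(\tau(q))$ reduced fractions with denominator $q$. We apply \eqref{equi} to the constant function $1$, and to the indicator functions of the arcs obtained by lengthening and shortening $J$ by $O(x^{-9/10})$. Since $w(\xi,\fk)\varphi(q)\leq1/k$ and $\tau(q)\ll\tau(k)$, the family contributes
\begin{equation}\label{onefamily}
\ll x\,w(\xi,\fk)\,\tau(k)+\frac{x^{9/10}}k+k.
\end{equation}
Summed over all families, the last two terms give $O(x^{19/20})$, and the first gives $O(x)$ by Lemma \ref{families}(iii). In view of \eqref{R}, this proves the upper bound in (ii).

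For the lower bound, take a family with $k=1$. It has $\gg x$ members with $n>x/2$, and for each of these $\nu/n$ is within $O(1/x)$ of a multiple of $1/\Delta$. Some arc of length $O(1/x)$ therefore contains $\gg x$ of the fractions, and so $D(x)\gg x/R(x)$.

Now let $J$ be as in (iii). The number of reduced fractions with denominator $q$ in $J$ is
$$\sum_{j\mid q}\mu(q/j)\big(\lfloor j\alpha_2\rfloor-\lfloor j\alpha_1\rfloor\big)
=\varphi(q)|J|+\sum_{j\mid q}\mu(q/j)\big\{((j\alpha_1))-((j\alpha_2))\big\}.$$
Fix $\xi$ and $\fk$. Since the endpoints of $J$ are irrational, the conditions $\nu/n\in J$ and $\overline\ell\beta\in J$ are equivalent for all large $\ell$. By \eqref{equi}, the contribution of $\mathcal F(\xi,\fk)$, divided by $x$, tends to
$$w(\xi,\fk)\sum_{j\mid q}\mu(q/j)\big\{((j\alpha_1))-((j\alpha_2))\big\}.$$
By \eqref{onefamily} and dominated convergence, we may sum these limits over $\xi$ and $\fk$. We obtain the formula in (iii) with the coefficients
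$$\gamma_j':=\sum_{\xi\in\Xi}\ \sum_{\substack{\fk\in\mathcal K_\xi\\ j\mid q}}w(\xi,\fk)\,\mu(q/j),$$
which are absolutely summable by Lemma \ref{families}(iii). Finally, $c_q(h)=\sum_{j\mid(q,h)}j\,\mu(q/j)$, and so \eqref{series} shows that $C(f,h)=\sum_{j\mid h}j\gamma_j'$. M\"obius inversion gives $\gamma_j'=\gamma_j$.
\end{proof}

\begin{example}
The roots of $f=X(X-1)$ are the idempotents modulo $n$. For each of the two zeros $\xi$, the set $\mathcal K_\xi$ contains one root to each modulus $k$, with $q=k$ and $w(\xi,\fk)=1/k^2$. Hence $\gamma_j=12/(\pi^2j^2)$, and the second main term in Theorem \ref{intervals}\textup{(iii)} is
$$\frac{12x}{\pi^2}\sum_{j=1}^\infty\frac{((j\alpha_1))-((j\alpha_2))}{j^2}.$$
\end{example}

\section{Extension to Polynomial Phases and Multiplicative Weights}\label{sec4}

Motivated by a question of E.~Hrushovski, Kowalski and Soundararajan \cite[Theorem 2.1]{ks} studied the points
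\begin{equation}\label{points}
\Big(\frac\nu n,\frac{\nu^2}n,\dots,\frac{\nu^{d-1}}n\Big)\in(\R/\Z)^{d-1}.
\end{equation}
They proved that the discrepancy of the points belonging to one modulus is $O((\log x)^{-1/(4d\cdot d!)})$ on average over the moduli $n\leq x$ that have a root. When the points of all moduli are taken together, the following theorem gives an exponent that does not decrease with $d$.

\begin{theorem}\label{weights}
Let $P\in\Z[X]$ have degree at most $d$ and coefficients at most $\exp(\sqrt{\log x})$ in absolute value. Suppose that $P(\theta)\notin\Q$ for every zero $\theta$ of $f$. Then, for every multiplicative function $g$ with $|g|\leq1$,
\begin{equation}\label{weighted}
\sum_{n\leq x}g(n)\sum_{\substack{\nu \bmod n\\ n\mid f(\nu)}}e\Big(\frac{P(\nu)}n\Big)\ll\frac{x(\log\log x)^{5r+2}}{\log x}.
\end{equation}
\end{theorem}

\begin{proof}
The set $\Xi$ is empty, so every root is generic, and Lemma \ref{generic} applies to the whole sum.
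\end{proof}

\begin{cor}
Let $f$ be irreducible of degree $d\geq2$. Uniformly for boxes $J\subset(\R/\Z)^{d-1}$, the proportion of the roots with $n\leq x$ for which the point \eqref{points} lies in $J$ is
$$|J|+O\left(\frac{(\log\log x)^{d+6}}{\log x}\right).$$
\end{cor}

\begin{proof}
If $(h_1,\dots,h_{d-1})$ is a nonzero integer vector and $P=h_1X+\cdots+h_{d-1}X^{d-1}$, then $P(\theta)\notin\Q$, because $\theta$ has degree $d$. Now combine Theorem \ref{weights}, for $g=1$ and $r=1$, with \eqref{etk} for $m=d-1$ and $H=\log x$, and use \eqref{R}.
\end{proof}

Our last example shows that the power of $\log x$ in \eqref{weighted} cannot be increased.

\begin{example}
Let $f=X^3-2$ and $P=X$. Each prime $p\equiv2\pmod3$ carries exactly one root $\nu_p$. Define a multiplicative function by $g(p)=e(-\nu_p/p)$ for such primes in $(x/2,x]$, and by $g(p^j)=0$ at all other prime powers. The left side of \eqref{weighted} is then
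$$1+\#\{x/2<p\leq x:\ p\equiv2\ (\mathrm{mod}\ 3)\}\sim\frac{x}{4\log x}.$$
\end{example}

\end{document}
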